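\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}

\title[$L^1$--gradient flow: a short proof]{A short proof of existence for the $L^1$--gradient flow of convex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambolle and Novaga constructed the $L^1$-gradient flow of a convex functional $\int_\Om F(Du)$ by minimizing movements. They proved a dissipation estimate for it, and showed that it solves a non-local equation when $F$ is $C^1$ and strongly convex. We give a short proof of these results under the same assumptions. The limit of the discrete speeds is a non-increasing function which controls the velocity, the subgradient and the decay of the energy. This gives a two-sided inequality for the increments of the limit flow, from which both the $H^1$ regularity of the velocity and the equation follow.
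\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^d$ be a bounded Lipschitz domain, and let $F:\R^d\to[0,+\infty]$ be convex and lower semicontinuous, with $F(0)=0$ and $F(\xi)\ge c|\xi|-c'$ for some $c>0$, $c'\ge0$. The energy studied in this note is
\[
\Phi(u):=\int_\Om F(Du)\qquad u\in BV(\Om),
\]
extended by $+\infty$ to the rest of $L^1(\Om)$. The singular part of $Du$ is weighted by the recession function $F^\infty$. This corresponds to homogeneous Neumann conditions. For Dirichlet conditions one adds to $\Phi$ the term $\int_{\partial\Om}F^\infty((g-u)\nu)\,d\mathcal H^{d-1}$, where $\nu$ is the outer normal and, as in \cite[Sec.~A.3]{CN}, the datum $g\in W^{1,1}(\Om)$ satisfies
\begin{equation}\label{eq:g}
\int_\Om F(\theta Dg)\,dx<+\infty\qquad\text{for some }\theta>1.
\end{equation}
We treat the two cases together, and set $g=0$ in the Neumann case.\footnote{In the Neumann case the regularity of $\partial\Om$ enters only through the compact embedding of $BV(\Om)$ in $L^1(\Om)$ and the Poincar\'e--Wirtinger inequality. Both are also used in \cite{CN}.}

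Chambolle and Novaga \cite{CN} applied De~Giorgi's minimizing movements \cite{DG,AGS} to $\Phi$ with the $L^1$ distance. Their main theorem says that, if $F$ is $C^1$ and strongly convex, every limit $u$ of the scheme has velocity $\dot u$ in $H^1(\Om)$ for almost every time, and solves
\[
\Div\nabla F(Du)\in\|\dot u\|_1\sign(\dot u).
\]
It rests on three other results: the existence of a limit, a dissipation estimate valid for general $F$, and an estimate of $D\dot u$. These are Theorems 2.14, 2.3, 2.11 and 2.12 of \cite{CN}, and we prove all four. We do not discuss the uniqueness results or the geometric flows of that paper.

In \cite{CN} the dissipation estimate comes from De~Giorgi's variational interpolants, which require measurable selections of minimizers and of subgradients. The bound on the speed comes from the submodularity of $\Phi$, and the regularity of $\dot u$ from a further estimate on the scheme. The equation is then obtained from a chain rule and a description of the conjugate of $\Phi$. The metric theory of \cite{AGS} also goes through variational interpolants, and it does not give an equation in $L^1$, where a Lipschitz curve may be nowhere differentiable.

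None of these tools is needed here. The discrete speeds converge to a non-increasing function $\lambda$, and for a suitable $q(t)\in-\partial\Phi(u(t))$ we find
\begin{equation}\label{eq:intro}
\int_t^{t+h}\lambda^2\,ds+\frac\gamma2\|Du(t+h)-Du(t)\|_2^2
\le\int_\Om q(t)\,(u(t+h)-u(t))\,dx\le\lambda(t)\int_t^{t+h}\lambda\,ds,
\end{equation}
where $\gamma$ is the modulus of convexity of $F$. Since $\lambda$ is monotone, the two integrals of $\lambda$ give terms which differ by $O(h^2)$ on average in $t$. Hence the terms of order $h^2$ in \eqref{eq:intro} bound $D\dot u$, while the terms of order $h$ give the equation.

Several ingredients are known. Testing the discrete equation with the increment is the usual energy estimate for doubly nonlinear equations, see \cite{CV}, and \cite{MR} for the role of variational interpolants when convexity fails. The monotonicity of the speed is \cite[Thm.~2.8]{CN}; for general convex energies it is contained in \cite[Thms.~2.4.15 and~3.1.6]{AGS}. Helly's theorem is applied to the speeds in \cite[Sec.~3]{CN}, for monotone solutions. The idea of getting time regularity from a minimality property, an energy inequality and uniform convexity is borrowed from the theory of rate-independent systems \cite{MT}. Finally, Euler--Lagrange equations without growth conditions are studied in \cite{DM,CKP,KK}; the case we need has an elementary proof, which we include. Our contribution is the reduction of the theorem to \eqref{eq:intro}.

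In Section~\ref{sec:ex} we construct the limit flow together with $\lambda$ and $q$, deduce the dissipation estimate, and then turn to strongly convex energies, ending with the main result, Theorem~\ref{th:main}. Appendix~\ref{app} recalls the classical properties of $\Phi$ and identifies $q$ when $F$ is $C^1$.

\section{Existence of solutions}\label{sec:ex}

Until Section~\ref{sec:sc} we use only the following classical facts, recalled in Appendix~\ref{app:lsc}: \emph{$\Phi\ge0$ is convex and lower semicontinuous on $L^1(\Om)$, and the sets $\{v:\Phi(v)+\|v\|_1\le M\}$ are compact in $L^1(\Om)$.}

We write $\la q,v\ra=\int_\Om qv\,dx$ and $Q=(0,+\infty)\times\Om$. Subgradients are taken in $L^\infty(\Om)$, so that $q\in-\partial\Phi(u)$ means
\begin{equation}\label{eq:sub}
\Phi(u)-\Phi(v)\le\la q,v-u\ra\qquad\text{for all }v\in\dom\Phi.
\end{equation}
Throughout, $u^0\in L^1(\Om)$ is an initial datum with $\Phi(u^0)<+\infty$.

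\subsection{Minimizing movements}

Fix $\tau>0$. For $n\ge1$ let $u^n$ be any minimizer of
\[
v\mapsto\Phi(v)+\frac1{2\tau}\|v-u^{n-1}\|_1^2,
\]
which exists by the direct method, and let $\lambda_n:=\|u^n-u^{n-1}\|_1/\tau$. The subdifferential of a sum of two convex lower semicontinuous functions, one of them finite and continuous, is the sum of the subdifferentials \cite[Ch.~I, Prop.~5.6]{ET}. Hence there is $q^n\in L^\infty(\Om)$ with
\begin{equation}\label{eq:EL}
q^n\in-\partial\Phi(u^n),\qquad\|q^n\|_\infty\le\lambda_n,\qquad\la q^n,u^n-u^{n-1}\ra=\tau\lambda_n^2 .
\end{equation}

\begin{lemma}\label{lem:disc}
For all $n\ge1$ one has $\tau\lambda_n^2\le\Phi(u^{n-1})-\Phi(u^n)$ and $\lambda_{n+1}\le\lambda_n$. Moreover, $\lambda_1\le\|p\|_\infty$ for every $p\in\partial\Phi(u^0)$.
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:sub} for $q^n$, with $v=u^{n-1}$. If $p\in\partial\Phi(u^{n-1})$, it continues as
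\[
\tau\lambda_n^2\le\Phi(u^{n-1})-\Phi(u^n)\le\la p,u^{n-1}-u^n\ra\le\tau\lambda_n\|p\|_\infty,
\]
so that $\lambda_n\le\|p\|_\infty$. For $n\ge2$ we can take $p=-q^{n-1}$.
\end{proof}

Let $u_\tau,\lambda_\tau,q_\tau$ be equal to $u^n,\lambda_n,q^n$ on $((n-1)\tau,n\tau]$, with $u_\tau(0)=u^0$, and set $t_\tau:=\tau\lceil t/\tau\rceil$. Summing over the time steps we get, for $0\le s\le t$,
\begin{equation}\label{eq:sum}
\|u_\tau(t)-u_\tau(s)\|_1\le\int_{s_\tau}^{t_\tau}\lambda_\tau\,dr,\qquad
\int_{s_\tau}^{t_\tau}\lambda_\tau^2\,dr\le\Phi(u_\tau(s))-\Phi(u_\tau(t)).
\end{equation}
As $\lambda_\tau$ is non-increasing, it follows that
\begin{equation}\label{eq:decay}
t\,\lambda_\tau(t)^2\le\int_0^{+\infty}\lambda_\tau^2\,dr\le\Phi(u^0).
\end{equation}

\begin{theorem}\label{th:ex}
Every sequence $\tau\to0$ has a subsequence along which $u_\tau(t)\to u(t)$ in $L^1(\Om)$, uniformly for $t$ in bounded intervals. The limit satisfies $u(0)=u^0$ and
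\[
\|u(t)-u(s)\|_1\le\sqrt{\Phi(u^0)\,|t-s|}\qquad\text{for all }s,t\ge0.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:sum}, \eqref{eq:decay} and the Cauchy--Schwarz inequality, $\|u_\tau(t)-u_\tau(s)\|_1^2\le\Phi(u^0)(|t-s|+\tau)$. Since also $\Phi(u_\tau(t))\le\Phi(u^0)$, for $t\le T$ and $\tau\le1$ the functions $u_\tau(t)$ lie in a fixed compact subset of $L^1(\Om)$. The Ascoli--Arzel\`a argument gives the conclusion.
\end{proof}

The interpolant $u^{\lfloor t/\tau\rfloor}$ of \cite{CN} is within $\sqrt{\tau\Phi(u^0)}$ of $u_\tau(t)$ in $L^1(\Om)$, so it has the same limits. From now on, $u$ is \emph{any} such limit.

\subsection{The limit speed}

The information above passes to the limit unchanged.

\begin{proposition}\label{prop:lim}
There exist a non-increasing function $\lambda:(0,+\infty)\to[0,+\infty)$ and a measurable function $q:Q\to\R$ such that
\begin{itemize}
\item[i.] $\lambda(t)^2\le\Phi(u^0)/t$, and $\lambda(t)\le\|p\|_\infty$ for every $p\in\partial\Phi(u^0)$;
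\item[ii.] for all $0\le s\le t$,
\[
\|u(t)-u(s)\|_1\le\int_s^t\lambda\,dr,\qquad\int_s^t\lambda^2\,dr\le\Phi(u(s))-\Phi(u(t));
\]
\item[iii.] for a.e.~$t>0$, $\|q(t)\|_\infty\le\lambda(t)$ and $q(t)\in-\partial\Phi(u(t))$.
\end{itemize}
In particular, $\lambda\in L^2(0,+\infty)$ and $q\in L^2(Q)$.
\end{proposition}

\begin{proof}
We have $|q_\tau|\le\lambda_\tau\le\sqrt{\Phi(u^0)/t}$, and $\lambda_\tau$ is monotone. By Helly's theorem and weak-$*$ compactness, along a further subsequence $\lambda_\tau\to\lambda$ pointwise and $\sqrt t\,q_\tau\rightharpoonup\sqrt t\,q$ weakly-$*$ in $L^\infty(Q)$. Then (i.) holds, and $\lambda_\tau\pm q_\tau\ge0$ gives $|q|\le\lambda$ a.e.

For $s>0$, \eqref{eq:sub} yields
\[
\Phi(u_\tau(s))\le\Phi(u(s))+\lambda_\tau(s)\|u(s)-u_\tau(s)\|_1 .
\]
Together with lower semicontinuity, this shows that $\Phi(u_\tau(s))\to\Phi(u(s))$, which is also true for $s=0$. Now (ii.) follows from \eqref{eq:sum}, by dominated convergence in the first inequality and Fatou's lemma in the second.

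Finally, fix $v\in\dom\Phi$ and $0<a<b$, and integrate $\Phi(u_\tau(t))-\Phi(v)\le\la q_\tau(t),v-u_\tau(t)\ra$ over $(a,b)$. On $(a,b)\times\Om$ we have $u_\tau\to u$ in $L^1$ and $q_\tau\rightharpoonup q$ weakly-$*$ in $L^\infty$, so the integrated inequality passes to the limit. Since $a,b$ are arbitrary,
\[
\Phi(u(t))-\Phi(v)\le\la q(t),v-u(t)\ra\qquad\text{for a.e.~}t.
\]
Apply this to countably many $v$ such that the pairs $(v,\Phi(v))$ are dense in the graph of $\Phi$, a subset of the separable space $L^1(\Om)\times\R$. Outside a single null set of times, the inequality then holds for all $v\in\dom\Phi$.
\end{proof}

\subsection{Dissipation estimate}

For $h>0$ let $w_h(t):=(u(t+h)-u(t))/h$. As $h\to0$, $w_h$ converges to $\dot u$ in the sense of distributions in $Q$. By (ii.) and the monotonicity of $\lambda$,
\begin{equation}\label{eq:wh}
\|w_h(t)\|_1\le\lambda(t).
\end{equation}

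\begin{theorem}\label{th:dissip}
The derivative $\dot u$ is a measure of the form $\dot u(t)\otimes dt$, with $|\dot u(t)|(\Om)\le\lambda(t)$ for a.e.~$t$. The functions $t\mapsto|\dot u(t)|(\Om)$ and $t\mapsto\|q(t)\|_\infty$ belong to $L^2(0,+\infty)$, $q(t)\in-\partial\Phi(u(t))$ for a.e.~$t$, and for all $t>0$
\[
\Phi(u(t))+\frac12\int_0^t\big(|\dot u(s)|(\Om)\big)^2ds+\frac12\int_0^t\|q(s)\|_\infty^2\,ds\le\Phi(u^0).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:wh} and the lower semicontinuity of the total variation, $\dot u$ is a measure with $|\dot u|(I\times\Om)\le\int_I\lambda\,dt$ for every bounded open interval $I\subset(0,+\infty)$. So the time marginal of $|\dot u|$ has a density not larger than $\lambda$. Disintegrating $\dot u$ with respect to this marginal \cite[Thm.~2.28]{AFP}, we can write $\dot u=\dot u(t)\otimes dt$, and the density is $|\dot u(t)|(\Om)$. Both integrands in the estimate are now at most $\lambda^2$, and we conclude by (ii.) with $s=0$.
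\end{proof}

\subsection{Strongly convex case}\label{sec:sc}

Suppose now that $F$ is $\gamma$-convex, that is, $F-\frac\gamma2|\cdot|^2$ is convex for some $\gamma>0$. The value $+\infty$ is still allowed. Then $F(\xi)\ge\frac\gamma2|\xi|^2$. In view of the Poincar\'e--Wirtinger inequality, which we use in the form
\begin{equation}\label{eq:PW}
\|v\|_2\le C\big(\|Dv\|_2+\|v\|_1\big),
\end{equation}
we have $\dom\Phi\subset H^1(\Om)$, and $\Phi(v)=\int_\Om F(Dv)\,dx$ on $\dom\Phi$.

Let $p\in-\partial\Phi(v)$, $v'\in\dom\Phi$ and $\eps\in(0,1)$. By \eqref{eq:sub} and $\gamma$-convexity,
\[
\eps\la p,v'-v\ra\ge\Phi(v)-\Phi(v+\eps(v'-v))\ge\eps\big(\Phi(v)-\Phi(v')\big)+\frac\gamma2\eps(1-\eps)\|Dv'-Dv\|_2^2 .
\]
We divide by $\eps$, let $\eps\to0$, and choose $p=q(t)$, $v=u(t)$, $v'=u(t+h)$. Bounding $\Phi(v)-\Phi(v')$ from below and $\la p,v'-v\ra$ from above by Proposition~\ref{prop:lim}, we obtain \eqref{eq:intro}: for a.e.~$t>0$ and all $h>0$,
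\begin{equation}\label{eq:key}
\int_t^{t+h}\lambda^2\,ds+\frac{\gamma h^2}2\|Dw_h(t)\|_2^2\ \le\ h\,\la q(t),w_h(t)\ra\ \le\ \lambda(t)\int_t^{t+h}\lambda\,ds.
\end{equation}

\begin{theorem}\label{th:H1}
Let $F$ be $\gamma$-convex. For every $a>0$ one has $\dot u\in L^2((a,+\infty);H^1(\Om))$ and
\begin{equation}\label{eq:H1}
\gamma\int_a^{+\infty}\|D\dot u\|_2^2\,dt\le\frac{\lambda(a)^2}2\le\frac{\Phi(u^0)}{2a}.
\end{equation}
If $p\in\partial\Phi(u^0)$, then $\gamma\int_0^{+\infty}\|D\dot u\|_2^2\,dt\le\frac12\|p\|_\infty^2$. Moreover,
\begin{equation}\label{eq:incl}
|q|\le\|\dot u\|_1\qquad\text{and}\qquad q\,\dot u=|\dot u|\,\|\dot u\|_1\qquad\text{a.e.~in }Q.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: regularity.} Comparing the two ends of \eqref{eq:key}, and using $2\lambda(t)\lambda(s)\le\lambda(t)^2+\lambda(s)^2$, we get
\[
\gamma h^2\|Dw_h(t)\|_2^2\le\int_0^h\big(\lambda(t)^2-\lambda(t+r)^2\big)\,dr.
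\]
Since $\lambda\in L^2(0,+\infty)$, integration over $t>a$ gives
\[
\gamma h^2\int_a^{+\infty}\|Dw_h\|_2^2\,dt\le\int_0^h\int_a^{a+r}\lambda^2\,dt\,dr\le\frac{h^2}2\lambda(a)^2 .
\]
By \eqref{eq:wh} and \eqref{eq:PW}, $w_h$ is therefore bounded in the Hilbert space $L^2((a,+\infty);H^1(\Om))$. It converges weakly in this space to its distributional limit $\dot u$, and \eqref{eq:H1} follows. For the estimate on $(0,+\infty)$, use $\lambda(a)\le\|p\|_\infty$ and let $a\to0$.

\emph{Step 2: the equation.} The first inequality in \eqref{eq:key} implies $\lambda(t+h)^2\le\la q(t),w_h(t)\ra$. We integrate over $t>a$ and let $h\to0$, recalling that $q\in L^2(Q)$. Since $|q|\le\lambda$, and $\|\dot u\|_1\le\lambda$ by Theorem~\ref{th:dissip}, we find
\[
\int_a^{+\infty}\lambda^2\,dt\le\int_a^{+\infty}\!\!\int_\Om q\,\dot u\,dx\,dt\le\int_a^{+\infty}\!\!\int_\Om\lambda\,|\dot u|\,dx\,dt\le\int_a^{+\infty}\lambda^2\,dt.
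\]
So equality holds throughout, for every $a>0$. The last equality forces $\|\dot u(t)\|_1=\lambda(t)$ for a.e.~$t$ (where $\lambda(t)=0$, both sides vanish). The middle one forces $q\,\dot u=\lambda|\dot u|$ a.e.~in $Q$. Together with $|q|\le\lambda$, this is \eqref{eq:incl}.
\end{proof}

When $F$ is finite and $C^1$, Lemma~\ref{lem:div} below shows that $q(t)=\Div\nabla F(Du(t))$ for a.e.~$t$. Substituting in \eqref{eq:incl}, we arrive at the theorem of Chambolle and Novaga.

\begin{theorem}\label{th:main}
Let $F\in C^1(\R^d)$ be strongly convex, let $\Phi(u^0)<+\infty$, and let $u$ be any limit given by Theorem~\ref{th:ex}. Then $\dot u\in L^2((a,+\infty);H^1(\Om))$ for every $a>0$, and
\[
\begin{cases}
|\Div\nabla F(Du)|\le\|\dot u\|_1\\[1mm]
\dot u\,\Div\nabla F(Du)=|\dot u|\,\|\dot u\|_1
\end{cases}
\qquad\text{a.e.~in }(0,+\infty)\times\Om.
\]
\end{theorem}

\begin{remark}
The chain rule of \cite{CN} is recovered at the end. For general $F$, Proposition~\ref{prop:lim} gives $h\lambda(t+h)^2\le\Phi(u(t))-\Phi(u(t+h))\le h\lambda(t)^2$ for a.e.~$t$ and all $h>0$. Hence $\frac d{dt}\Phi(u(t))=-\lambda(t)^2$ a.e. If $F$ is $\gamma$-convex, Step~2 shows that this equals $-\la q(t),\dot u(t)\ra$.
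\end{remark}

\appendix
\section{Convex functions of gradients}\label{app}

\subsection{Lower semicontinuity and compactness}\label{app:lsc}

For an $\R^d$-valued measure $\mu=\mu^a\,dx+\mu^s$ on an open set $U$, with $\mu^s$ singular, let
\[
\int_UF(\mu):=\int_UF(\mu^a)\,dx+\int_UF^\infty\Big(\frac{d\mu^s}{d|\mu^s|}\Big)\,d|\mu^s|,\qquad F^\infty(\xi):=\lim_{t\to+\infty}\frac{F(t\xi)}t .
\]
This functional is convex, and it is lower semicontinuous under weak-$*$ convergence of measures \cite[Thm.~2.34]{AFP}. One has $\Phi(u)=\int_UF(\mu_u)$, with $U=\Om$ and $\mu_u=Du$ in the Neumann case, and with $U=\R^d$ and $\mu_u=D(u\chi_\Om)+g\nu\,\mathcal H^{d-1}|_{\partial\Om}$ in the Dirichlet case. The map $u\mapsto\mu_u$ is affine and continuous from $L^1(\Om)$ to distributions, and $c|\mu_u|(U)\le\Phi(u)+c'|\Om|$. Since $BV(\Om)$ embeds compactly in $L^1(\Om)$, the facts listed at the start of Section~\ref{sec:ex} follow.

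If $F$ is superlinear, then $F^\infty=+\infty$ away from the origin. In that case $\dom\Phi$ consists of the $u\in W^{1,1}(\Om)$ with $F(Du)\in L^1(\Om)$ which, in the Dirichlet case, also satisfy $u=g$ on $\partial\Om$.

\subsection{The subgradient}

Call \emph{test function} an element of $W^{1,\infty}(\Om)$ in the Neumann case, and of $C_c^\infty(\Om)$ in the Dirichlet case. No upper bound on the growth of $F$ is assumed below.

\begin{lemma}\label{lem:div}
Let $F\in C^1(\R^d)$ be superlinear, and let $q\in-\partial\Phi(u)$. Then $z:=\nabla F(Du)$ belongs to $L^1(\Om;\R^d)$, and $\int_\Om(z\cdot D\vp+q\vp)\,dx=0$ for every test function $\vp$. Thus $q=\Div z$, with $z\cdot\nu=0$ weakly on $\partial\Om$ in the Neumann case.
\end{lemma}

\begin{proof}
For every bounded measurable field $\xi$, the function $F(Dg+\xi)$ is integrable, by \eqref{eq:g} and
\[
F(Dg+\xi)\le\tfrac1\theta F(\theta Dg)+\tfrac{\theta-1}\theta F\big(\tfrac\theta{\theta-1}\xi\big).
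\]
In particular, $v:=g+\vp\in\dom\Phi$ for every test function $\vp$. As $\eps$ decreases from $1$ to $0$, the quotients
\[
\frac{F(Du+\eps(Dv-Du))-F(Du)}\eps
\]
decrease from the integrable function $F(Dv)-F(Du)$ to $z\cdot(Dv-Du)$. By \eqref{eq:sub}, their integrals are at least $-\la q,v-u\ra$. By monotone convergence, $z\cdot(Dv-Du)$ is integrable and
\begin{equation}\label{eq:vi}
\int_\Om z\cdot(Dg+D\vp-Du)\,dx+\la q,g+\vp-u\ra\ge0.
\end{equation}
The choice $\vp=0$ shows that $z\cdot(Dg-Du)\in L^1(\Om)$. Since $F$ is convex and non-negative,
\[
z\cdot\xi\le F(Dg+\xi)-z\cdot(Dg-Du),
\]
and taking $\xi=\pm e_1,\dots,\pm e_d$ we get $z\in L^1(\Om;\R^d)$. Now \eqref{eq:vi} says that the linear functional $\vp\mapsto\int_\Om(z\cdot D\vp+q\vp)\,dx$ is bounded from below on the space of test functions. Hence it vanishes.
\end{proof}

\end{document}
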